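\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\osc}{\operatorname{osc}}

\title{The Path Length and Wiener Index in Crump--Mode--Jagers Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The path length of a rooted tree adds up the depths of its vertices, and the Wiener index adds up their pairwise distances. Limit laws for these quantities are classical for binary search trees, recursive trees and their relatives. For non-linear preferential attachment trees, and for general Crump--Mode--Jagers trees, only the leading order has been known. We prove limit laws in this generality. For a Malthusian process with a spread-out reproduction measure, a finite mean age at childbearing and the Kesten--Stigum $X\log X$ condition, the average depth and the average distance converge in probability after a deterministic centring. We give a necessary and sufficient condition for the centring to be a multiple of $\log n$. Under slightly stronger moment conditions, the convergence is almost sure and the limits are explicit. This applies to every sublinear preferential attachment tree, and there both limits have densities. The proof rests on the cancellation in a cross-multiplied difference of the kind that Lundblad and Wagner used to compare leaves with arbitrary vertices.
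\end{abstract}

\section{Introduction}

The \emph{path length} of a rooted tree is the sum of the depths of its vertices. In a search tree, it is the total cost of accessing every vertex once. The \emph{Wiener index} is the corresponding sum of distances over all pairs of vertices. After normalisation, they become the average depth and the average distance.

In many random trees that grow vertex by vertex, the average depth at size $n$ is asymptotic to a constant times $\log n$. The finer question is whether a limit remains once a deterministic term has been subtracted. We answer it for the family trees of Crump--Mode--Jagers branching processes. This class contains the standard search trees and increasing trees. It also contains the non-linear preferential attachment trees of Krapivsky, Redner and Leyvraz~\cite{KRL} and Rudas, T\'oth and Valk\'o~\cite{RTV}, in which a vertex with $k$ children attracts the next vertex with a weight such as $\sqrt{k+1}$.

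For binary search trees, the limit law of the path length is the Quicksort distribution of R\'egnier~\cite{Regnier} and R\"osler~\cite{Rosler}. Recursive trees were treated by Mahmoud~\cite{Mahmoud} and by Dobrow and Fill~\cite{DF}, and linear preferential attachment trees by Sulzbach~\cite{Sulzbach}. Broutin and Holmgren~\cite{BH} proved a limit law for general split trees.

For the Wiener index, there are limit laws by Neininger~\cite{Neininger}, Munsonius and R\"uschendorf~\cite{MR} and Munsonius~\cite{Munsonius}, and most recently by Bhutani, Kalpathy, Lesny, Mahmoud and Neininger~\cite{BKLMN} for $m$-ary recursive trees. Gr\"ubel and Michailow~\cite{GM} obtained almost sure convergence for recursive trees. Janson~\cite{JansonSplit} showed that linear preferential attachment trees are split trees with infinite branching, and applied this to the count of common ancestors that links the two quantities.

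These results rely on an exact martingale indexed by the size, or on the fact that the branches, given their sizes, are trees of the same model. Neither is available in general: under non-linear attachment, the shape of a branch affects how fast it grows. For general Crump--Mode--Jagers trees, the known results concern the leading order, see Holmgren and Janson~\cite[Section 13]{HJ} for depths and Janson~\cite{JansonLimits} for distances. To our knowledge, the existence of a limit law has been open even for the weights $\sqrt{k+1}$.

Our starting point is an idea of Lundblad and Wagner~\cite{LW}. They compare the average depth of the leaves with that of all vertices by putting the two averages over a common denominator and estimating the second moment of the numerator, in which the leading terms cancel. In their paper this transfers limit laws that are already known. We use the same device to produce the limit law itself, comparing the average depth with a ratio of expectations. Their generating functions are replaced by renewal theory. The cancellation allows us to work under the moment conditions that are already used for the growth of the population.

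Section~\ref{sec:def} describes the models and states the results. Section~\ref{sec:prelim} explains the method and collects the tools. General Crump--Mode--Jagers trees are treated in Section~\ref{sec:cmj} and preferential attachment trees in Section~\ref{sec:pa}. Section~\ref{sec:ext} lists some remaining questions.

\section{Definitions and main results}\label{sec:def}

Let $T$ be a tree with root $o$ and leaf set $L(T)$. Write $|v|$ for the depth of $v$ and $u\wedge v$ for the last common ancestor of $u$ and $v$, and put
\[
P(T)=\sum_{v}|v|,\qquad W(T)=\frac12\sum_{u,v}d(u,v),\qquad Q(T)=\sum_{u,v}|u\wedge v|.
\]
Since $d(u,v)=|u|+|v|-2|u\wedge v|$, we have $W(T)=|T|P(T)-Q(T)$, as in~\cite{JansonWiener,LW}. Restricting the first two sums to leaves gives the external path length $P_E(T)$ and the terminal Wiener index $W_E(T)$.

A \textbf{Crump--Mode--Jagers process} starts with one individual $o$, born at time $0$. Individuals have independent and identically distributed lives. A life specifies, possibly among other things, the ages $0<\xi_1\le\xi_2\le\dots\le\infty$ at which the children are born. An infinite age means that the child is never born, and such terms are omitted from all sums. We assume $\xi_1<\infty$, so that the process survives. Let $\sigma_v$ be the birth time of $v$, and let $\T_t$ be the family tree of the individuals with $\sigma_v\le t$. The trees of interest are
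\[
T_n=\T_{\tau_n},\qquad \tau_n=\inf\{t:|\T_t|\ge n\}.
\]
If there are no simultaneous births, then $|T_n|=n$.

We suppose that there is a Malthusian parameter, that is, a number $\alpha>0$ with $\E\sum_ie^{-\alpha\xi_i}=1$. Changing the unit of time does not affect $T_n$, so we take $\alpha=1$. Set
\[
X=\sum_ie^{-\xi_i},\qquad Y=\sum_i(1+\xi_i)e^{-\xi_i},\qquad \nu=\E\sum_ie^{-\xi_i}\delta_{\xi_i}.
\]
Our standing assumptions are the following.
\begin{itemize}
\item[(A1)] $\E X=1$, so that $\nu$ is a probability measure.
\item[(A2)] $\nu$ is \emph{spread out}: some convolution power has a non-zero absolutely continuous part.
\item[(A3)] $\beta:=\int x\,\nu(dx)<\infty$ and $\E(X\log^+X)<\infty$.
\end{itemize}
With ``non-lattice'' in place of ``spread out'', these are the classical conditions under which $e^{-t}|\T_t|$ has a non-zero limit~\cite{Doney,Nerman}. For part of the results we also assume
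\begin{itemize}
\item[(B)] $\nu$ has a finite variance $\varsigma^2$, and $\E\big(X(\log^+X)^2\big)<\infty$.
\end{itemize}

Let $V=\lim_k\sum_{|v|=k}e^{-\sigma_v}$ be the limit of Biggins' martingale~\cite{Biggins77}. Let $V_v$ be the same variable for the process formed by $v$ and its descendants, with time measured from $\sigma_v$, and define
\[
S=V^{-2}\sum_{v\ne o}e^{-2\sigma_v}V_v^2 .
\]
We will see that $V>0$ and $S<\infty$ almost surely. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)}. There are constants $b_n\sim\beta^{-1}\log n$ and a finite random variable $\Lambda$ such that, as $n\to\infty$,
\begin{equation}\label{eq:main}
\frac{P(T_n)}{|T_n|}-b_n\xrightarrow{P}\Lambda
\qquad\text{and}\qquad
\frac{W(T_n)}{\binom{|T_n|}{2}}-2b_n\xrightarrow{P}2(\Lambda-S).
\end{equation}
\end{theorem}

The centring is unique up to adding a convergent sequence. The next theorem says exactly when the obvious choice works.

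\begin{theorem}\label{thm:centre}
Assume \textup{(A1)--(A3)}. One can take $b_n=\beta^{-1}\log n$ in~\eqref{eq:main} if and only if
\begin{equation}\label{eq:criterion}
\int x^2\,\nu(dx)<\infty\qquad\text{and}\qquad\E(Y\log^+Y)<\infty .
\end{equation}
If~\eqref{eq:criterion} fails, then $b_n-\beta^{-1}\log n\to+\infty$.
\end{theorem}

\begin{theorem}\label{thm:as}
Assume \textup{(A1)--(A3)} and \textup{(B)}. Then $D=\lim_k\sum_{|v|=k}(k-\sigma_v/\beta)e^{-\sigma_v}$ exists almost surely and in $L^1$. Both limits in~\eqref{eq:main} hold almost surely with $b_n=\beta^{-1}\log n$ and
\begin{equation}\label{eq:Lambda}
\Lambda=\frac DV-\frac1\beta\log\frac V\beta+\frac{\varsigma^2}{\beta^2}-\frac1\beta .
\end{equation}
\end{theorem}

\begin{remark}
The variable $D$ is the limit of a derivative martingale, see Biggins~\cite{Biggins92}. For binary search trees, the connection with the path length appears in Chauvin, Klein, Marckert and Rouault~\cite{CKMR}. Splitting the two martingales at the root and passing to the limit in $L^1$ gives
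\begin{equation}\label{eq:rec}
V=\sum_ie^{-\xi_i}V_i,\qquad D=\sum_ie^{-\xi_i}\big(D_i+(1-\xi_i/\beta)V_i\big),
\end{equation}
where the index $i$ refers to the $i$-th branch. With $p_i=e^{-\xi_i}V_i/V$, this becomes
\[
\Lambda=1+\sum_ip_i\big(\Lambda_i+\beta^{-1}\log p_i\big).
\]
This has the form of the Quicksort equation, except that $p_i$ and $\Lambda_i$ may be dependent. It shows that $\Lambda$ can only be constant if $-\sum_ip_i\log p_i=\beta$ almost surely.
\end{remark}

We can also weight the vertices. A \emph{characteristic} here means a right-continuous random function $\phi\ge0$ that is determined by the life of an individual, vanishes on $(-\infty,0)$, and has total variation at most a fixed constant. Put
\[
g_\phi(x)=e^{-x}\E\phi(x),\qquad c_\phi=\int_0^\infty g_\phi(x)\,dx,\qquad \theta_\phi=\frac1{c_\phi}\int_0^\infty xg_\phi(x)\,dx,
\]
where we assume $c_\phi>0$. At time $t$, give $v$ the weight $\phi_v(t-\sigma_v)$, and let $Z^\phi(t)$ be the total weight. Choose two vertices independently with probabilities proportional to their weights. Given the process, let $A^\phi(t)$ be the mean depth of the first and $d^\phi(t)$ their mean distance; both are set to $0$ if $Z^\phi(t)=0$. We drop the superscript for $\phi=\one_{[0,\infty)}$, where $c_\phi=\theta_\phi=1$. Leaves correspond to $\phi=\one_{[0,\xi_1)}$.

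\begin{theorem}\label{thm:weights}
Assume \textup{(A1)--(A3)}. For every characteristic $\phi$,
\[
A^\phi(\tau_n)-\frac{P(T_n)}{|T_n|}\xrightarrow{P}\frac{1-\theta_\phi}{\beta}
\qquad\text{and}\qquad
d^\phi(\tau_n)-\frac{W(T_n)}{\binom{|T_n|}2}\xrightarrow{P}\frac{2(1-\theta_\phi)}{\beta}.
\]
Under \textup{(B)}, both limits hold almost surely.
\end{theorem}

A \textbf{preferential attachment tree} with positive weights $w_0,w_1,\ldots$ grows from a single root. Each new vertex chooses its parent at random, and a vertex with $k$ children is chosen with probability proportional to $w_k$. Define
\[
\Phi(\lambda)=\sum_{k\ge1}\prod_{i=0}^{k-1}\frac{w_i}{w_i+\lambda}.
\]

\begin{corollary}\label{cor:pa}
Let $T_n$ be the preferential attachment tree with $n$ vertices. Suppose that either
\begin{itemize}
\item[\textup{(i)}] $w_k=o(k)$, or
\item[\textup{(ii)}] $\inf_kw_k>0$ and $1<\Phi(\lambda_0)<\infty$ for some $\lambda_0>0$.
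\end{itemize}
Let $\alpha>0$ solve $\Phi(\alpha)=1$, and put $\beta=-\alpha\Phi'(\alpha)$. Then, almost surely,
\[
\frac{P(T_n)-\beta^{-1}n\log n}{n}\to\Lambda
\qquad\text{and}\qquad
\frac{W(T_n)-\beta^{-1}n^2\log n}{n^2}\to\Lambda-S,
\]
and both limits have densities. Moreover, almost surely,
\[
\frac{P_E(T_n)}{|L(T_n)|}-\frac{P(T_n)}n\to\frac{w_0}{\beta(\alpha+w_0)}
\qquad\text{and}\qquad
\frac{W_E(T_n)}{\binom{|L(T_n)|}2}-\frac{W(T_n)}{\binom n2}\to\frac{2w_0}{\beta(\alpha+w_0)}.
\]
\end{corollary}

In particular, this covers $w_k=(k+1)^p$ for every real $p\le1$.

\section{Proof outline and preliminaries}\label{sec:prelim}

The path length of $\T_t$ has order $te^t$, and its size has order $e^t$. To find their quotient up to $o(1)$ from separate estimates, one would need both with relative error $o(1/t)$. We avoid this by studying
\begin{equation}\label{eq:cross}
P(\T_t)\,\E|\T_t|-|\T_t|\,\E P(\T_t).
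\end{equation}
Each product has order $te^{2t}$. After a pruning that with high probability changes nothing, we show that the difference, divided by $e^{2t}$, converges in $L^2$. This settles the problem at deterministic times. A second difference, between the depth $|v|$ and the rescaled birth time $\sigma_v/\beta$, controls the average depth on bounded time windows. It lets us pass to the random times $\tau_n$ and to other characteristics, and under (B) it gives almost sure convergence directly.

From now on we assume (A1)--(A3). The letters $C$ and $c$ denote positive constants that may change from line to line. All measures live on $[0,\infty)$ and are finite on bounded sets, but they may be signed. We write $|M|$ for the variation of $M$, $\|M\|$ for its total variation, $xM$ for the measure $x\,M(dx)$, and $\Leb$ for Lebesgue measure on $[0,\infty)$. Note the product rule $x(M*M')=(xM)*M'+M*(xM')$. Put
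\[
g(x)=e^{-x}\one_{[0,\infty)}(x),\qquad U=\sum_{k\ge0}\nu^{*k},\qquad N_k=\sum_{|v|=k}e^{-\sigma_v}\delta_{\sigma_v}.
\]
Induction on $k$ gives $\E N_k=\nu^{*k}$. Hence $m(t):=e^{-t}\E|\T_t|=g*U(t)$, and $\T_t$ is almost surely finite.

The first lemma belongs to the Banach algebra approach to renewal theory of Ess\'en~\cite{Essen} and Rogozin~\cite{Rogozin}. We include the short proof.

\begin{lemma}\label{lem:renewal}
There is a finite signed measure $\Gamma$ of total mass $1/\beta$ such that
\[
U=\Gamma*(\delta_0+\Leb),\qquad m(t)=\Gamma([0,t]),\qquad \lim_{t\to\infty}t\,|\Gamma|([t-1,t])=0 .
\]
\end{lemma}

\begin{proof}
The measure $\Pi=(\delta_0-\nu)*(\delta_0+\Leb)=\delta_0-\nu+\nu((x,\infty))\,dx$ is finite and has total mass $\beta$. We claim that it is invertible in the Banach algebra of finite complex measures on $[0,\infty)$. It suffices to show that $\chi(\Pi)\neq0$ for every character $\chi$.

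If $\chi$ vanishes on the ideal $L^1$, then $|\chi(\nu)|<1$, because the singular part of some $\nu^{*k}$ has mass less than $1$. Thus $\chi(\Pi)=1-\chi(\nu)\ne0$. Otherwise $\chi$ is the Laplace transform at some $\lambda$ with $\operatorname{Re}\lambda\ge0$. For $\lambda=0$ we get $\chi(\Pi)=\beta$. For $\lambda\ne0$ we get $(1-\hat\nu(\lambda))(1+1/\lambda)$, which is non-zero since $|\hat\nu(\lambda)|<1$ by (A2).

Let $\Gamma$ be the inverse of $\Pi$. The first two identities follow from $U*\Pi=\delta_0+\Leb$ and $g*(\delta_0+\Leb)=\one_{[0,\infty)}$. Applying the product rule to $\Gamma*\Pi=\delta_0$ gives $x\Gamma=-\Gamma*\Gamma*(x\Pi)$. Since $\beta<\infty$, the quantity $|x\Pi|([t-1,t])$ is bounded and tends to $0$. The last assertion follows by dominated convergence.
\end{proof}

In particular, $U$ is bounded on intervals of length $1$. Consequently, for $\ell\in\{0,1,2\}$ and every such interval $I\subseteq(-\infty,j+1]$,
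\begin{equation}\label{eq:Ubound}
\sum_{k\ge0}(k+1)^\ell\nu^{*k}(I)\le2\,U^{*(\ell+1)}(I)\le C(j+1)^\ell .
\end{equation}

For a measure $M$ and an integer $j$, let $\|M\|_j$ be the supremum of $|M(I)|$ over all intervals $I\subseteq[j,j+1)$. For a function $f$, let $[f]_x$ be the supremum of $|f|$ on $[x-1,x]$ plus the variation of $f$ on that interval.

\begin{lemma}\label{lem:norms}
Let $M$ and $H$ be measures, and let $f$ be a function that vanishes on a left half-line.
\begin{itemize}
\item[\textup{(a)}] $|f*M(t)|\le\sum_j[f]_{t-j}\|M\|_j$ and $\|xM\|_j\le(j+1)\|M\|_j$.
\item[\textup{(b)}] $\|H*M\|_j\le\sum_{i=0}^j|H|([i,i+1))\,\big(\|M\|_{j-i}+\|M\|_{j-i-1}\big)$.
\item[\textup{(c)}] Suppose that $[f]_x=O(e^{-x/2})$, and let $h=g*H$. For every $u_0\ge0$ there is a constant $C$, depending only on $f$ and $u_0$, such that
\[
\sup_{|u|\le u_0}\Big|f*H(t+u)-h(t)\int f\Big|\le C\sum_je^{-|t-j|/2}\|dh\|_j .
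\]
\end{itemize}
\end{lemma}

\begin{proof}
On $[j,j+1)$, write the integrand in (a) as its value at $j$ plus its positive variation minus its negative variation. Each of the two monotone parts is an integral of indicators of intervals, and (a) follows. For (b), note that a translate of $I\subseteq[j,j+1)$ by $-y$, with $y\in[i,i+1)$, lies in $[j-i-1,j-i+1)$.

For (c), we have $H=dh*(\delta_0+\Leb)$. The difference to be estimated is therefore $\tilde f*dh(t)$, where
\[
\tilde f(x)=f(x+u)+\int_{-\infty}^{x+u}f-\one_{[0,\infty)}(x)\int f .
\]
Since $[\tilde f]_x\le Ce^{-|x|/2}$, we can apply (a).
\end{proof}

Next we estimate the centred contributions of the individuals. Decompositions into such contributions are a standard tool, see for instance Iksanov, Kolesko and Meiners~\cite{IKM}.

\begin{lemma}\label{lem:noise}
Let $\eta$ be a non-negative random measure determined by the life of an individual, with a finite mean measure $\bar\eta$. Put
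\[
M^\eta_k=\sum_{|v|=k}e^{-\sigma_v}\delta_{\sigma_v}*(\eta_v-\bar\eta),\qquad
\gamma_j=e^{-j/16}+\bar\eta([j/2,\infty))+\E\big(\|\eta\|;\,\|\eta\|>e^{j/4}\big).
\]
Then $\sum_k(k+1)^\ell\,\E\|M^\eta_k\|_j\le C(j+1)^\ell\gamma_j$ for $\ell\in\{0,1\}$ and all $j\ge0$.
\end{lemma}

\begin{proof}
Only the finitely many individuals with $\sigma_v<j+1$ matter. Write $\eta=\eta'+\eta''$, where $\eta'=\eta\one\{\|\eta\|\le e^{j/4}\}$. We split $M_k^\eta$ into the terms with $\sigma_v\le j/2$, the remaining terms formed with $\eta''$, and the remaining terms formed with $\eta'$.

We bound the first two parts by their variation on $[j,j+1)$. By~\eqref{eq:Ubound}, the first part contributes at most
\[
2\int\bar\eta(dy)\sum_k(k+1)^\ell\nu^{*k}\big([j-y,j+1-y)\cap[0,j/2]\big)\le C(j+1)^\ell\,\bar\eta([j/2,\infty)).
\]
In the same way, the second part contributes at most $C(j+1)^\ell\,\E\|\eta''\|$.

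For the third part, we use that finitely many independent non-negative random measures $\zeta_v$ satisfy
\begin{equation}\label{eq:sym}
\E\sup_I\Big|\sum_v(\zeta_v-\E\zeta_v)(I)\Big|\le8\Big(\sum_v\E\|\zeta_v\|^2\Big)^{1/2},
\end{equation}
where $I$ ranges over all intervals. To see this, sample a point $y_v$ from $\zeta_v/\|\zeta_v\|$, and take independent random signs $s_v$. By symmetrisation and Jensen's inequality, the left side is at most $2\,\E\sup_I\big|\sum_vs_v\|\zeta_v\|\one_I(y_v)\big|$. Once the $y_v$ are sorted, each of these sums is a difference of two partial sums. Doob's $L^2$ inequality, applied to the signs, gives~\eqref{eq:sym}.

Let $\F_k$ be generated by the lives in generations $0,\ldots,k-1$. Conditionally on $\F_k$, apply~\eqref{eq:sym} to $\zeta_v=e^{-\sigma_v}\delta_{\sigma_v}*\eta'_v$, for $|v|=k$ and $j/2<\sigma_v<j+1$. We have
\[
\E\sum_v\|\zeta_v\|^2\le e^{-j/4}\|\bar\eta\|\,\nu^{*k}([0,j+1])\le Ce^{-j/8}\hat\nu(1/8)^k .
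\]
Since $\hat\nu(1/8)<1$, taking square roots and summing over $k$ shows that the third part contributes at most $Ce^{-j/16}$.
\end{proof}

Finally, for $x\ge0$ and $\ell\in\{0,1\}$,
\begin{equation}\label{eq:sum}
\sum_{j\ge0}e^j\min\big(1,(j+1)^\ell e^{-j}x\big)^2\le Cx(1+\log^+x)^\ell .
\end{equation}
Indeed, let $j_0$ be the first index with $e^{j_0}\ge(j_0+1)^\ell x$, so that $j_0\le C(1+\log^+x)$. The sums over $j<j_0$ and over $j\ge j_0$ are each at most $C(j_0+1)^\ell x$.

\section{Crump--Mode--Jagers trees}\label{sec:cmj}

We begin with the comparison of depths and birth times. Define
\[
z(t)=e^{-t}|\T_t|,\qquad r(t)=e^{-t}\sum_{v\in\T_t}\Big(|v|-\frac{\sigma_v}\beta\Big).
\]
The convergence of $z$ goes back to Nerman~\cite{Nerman}. What we need in addition are bounds on the increments of $z$ and $r$.

\begin{lemma}\label{lem:zr}
We have
\[
\sum_j\E\|dz\|_j<\infty,\qquad \E\|dz\|_j=o(1/j),\qquad \E\|dr\|_j=o(1).
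\]
In particular, $\E\sup_tz(t)<\infty$ and $\E|r(t)|=o(t)$. Almost surely, $z(t)\to V/\beta>0$. Under \textup{(B)}, the limit $D$ exists almost surely and in $L^1$, and $r(t)\to D/\beta+\varsigma^2V/\beta^3$ almost surely.
\end{lemma}

\begin{proof}
Put $N=\sum_kN_k$ and $R=\sum_k(k-x/\beta)N_k$, so that $z=g*N$ and $r=g*R$. The measures $M_k=N_{k+1}-N_k*\nu$ are those of Lemma~\ref{lem:noise} for $\eta=\sum_ie^{-\xi_i}\delta_{\xi_i}$. Set
\[
M=\delta_0+\sum_kM_k,\qquad M'=\sum_k(k+1-x/\beta)M_k,\qquad \rho=(1-x/\beta)\nu .
\]
Then $N=N*\nu+M$, and the product rule gives $R=R*\nu+N*\rho+M'$. Hence $N=U*M$ and $R=U*(M'+N*\rho)$. Using Lemma~\ref{lem:renewal} and $N=dz*(\delta_0+\Leb)$, we obtain
\begin{equation}\label{eq:dzdr}
dz=\Gamma*M,\qquad dr=\Gamma*(M'+\rho_1*dz),\qquad\text{where }\rho_1=\rho+\rho([0,x])\,dx .
\end{equation}
The cancellation enters through the fact that $\rho$ has total mass $0$. It implies $|\rho_1|([j,j+1))\to0$. Under (B), it also implies that $\rho_1$ is finite, with total mass $-\int x\,\rho(dx)=\varsigma^2/\beta$.

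By Lemmas~\ref{lem:noise} and~\ref{lem:norms}(a), $\E\|M\|_j\le C\gamma_j$ and $\E\|M'\|_j\le C(j+1)\gamma_j$. The sequence $\gamma_j$ is decreasing, and summable by (A3), so $\gamma_j=o(1/j)$. The convolution of two summable sequences that are $o(1/j)$ is again summable and $o(1/j)$. The convolution of a summable sequence with a null sequence is a null sequence. The three estimates now follow from~\eqref{eq:dzdr} and Lemmas~\ref{lem:renewal} and~\ref{lem:norms}(b).

The series $\sum_{j,k}\E\|M_k\|_j$ converges, and the total mass of $M_k$ is $\|N_{k+1}\|-\|N_k\|$. Summing in either order shows that $\|N_k\|\to V$ and $M([0,t])\to V$, almost surely and in $L^1$. Therefore $z(t)=\int M([0,t-x])\,\Gamma(dx)\to V/\beta$.

Convergence in $L^1$ gives $\E V=1$ and the first identity in~\eqref{eq:rec}. So $p=\P(V=0)$ satisfies $p<1$ and $p=\E\,p^{\deg(o)}$, where $\deg(o)$ is the total number of children of the root. We have $\deg(o)\ge1$, and (A1) forces $\P(\deg(o)\ge2)>0$. Hence $p=0$.

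Under (B), we have $\sum_jj\gamma_j<\infty$, so the same argument applies to $M'$. The total mass of $(k+1-x/\beta)M_k$ is the increment from $k$ to $k+1$ of the sequence defining $D$. Thus $D$ exists almost surely and in $L^1$, and $M'([0,t])\to D$. The limit of $r$ follows from~\eqref{eq:dzdr} by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\phi$ be a characteristic and $u_0\ge0$. Then $e^{-t}Z^\phi(t)\to c_\phi V/\beta$ almost surely, and
\[
\sup_{|u|\le u_0}\Big|A^\phi(t+u)-\frac{r(t)}{z(t)}-\frac{t+u-\theta_\phi}\beta\Big|\xrightarrow{P}0
\]
as $t\to\infty$. Under \textup{(B)}, this limit holds almost surely.
\end{lemma}

\begin{proof}
Let $\eta(dx)=e^{-x}d\phi(x)$, so that $g*\eta(x)=e^{-x}\phi(x)$. Lemma~\ref{lem:noise} applies to the positive and negative parts of $\eta$, with $\gamma_j=O(e^{-j/16})$. Hence $\sum_k(k+1)\|M_k^\eta\|_j=O(e^{-j/20})$ almost surely. By Lemma~\ref{lem:norms}(a), we may therefore replace each $\phi_v$ by its mean: almost surely,
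\begin{align*}
e^{-s}Z^\phi(s)&=g_\phi*N(s)+O(e^{-s/20}),\\
e^{-s}Z^\phi(s)\big(A^\phi(s)-s/\beta\big)&=g_\phi*R(s)-\beta^{-1}(xg_\phi)*N(s)+O(se^{-s/20}).
\end{align*}
Take $s=t+u$ and apply Lemmas~\ref{lem:norms}(c) and~\ref{lem:zr}. Uniformly in $|u|\le u_0$, the two right sides are
\[
c_\phi z(t)+o_p(1/t)\qquad\text{and}\qquad c_\phi r(t)-c_\phi\theta_\phi z(t)/\beta+o_p(1).
\]
Since $r(t)=o_p(t)$ and $z(t)\to V/\beta>0$, division gives the convergence in probability.

As $\|dz\|_j\to0$ almost surely, the first error term is also $o(1)$ almost surely. This proves the assertion about $Z^\phi$. Under (B), $r$ converges almost surely, so $r$ is bounded and $\|dr\|_j\to0$. The second error term is then $o(1)$ almost surely as well, and we can divide again.
\end{proof}

The next lemma reduces distances to depths.

\begin{lemma}\label{lem:Q}
Almost surely, $S<\infty$ and $d^\phi(t)-2A^\phi(t)\to-2S$.
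\end{lemma}

\begin{proof}
Let $Z_v^\phi$ and $z_v$ be the copies of $Z^\phi$ and $z$ that belong to the process started by $v$. Since $|u\wedge u'|$ counts the common ancestors of $u$ and $u'$ other than the root,
\[
d^\phi(t)=2A^\phi(t)-\frac{2}{(e^{-t}Z^\phi(t))^2}\sum_{v\ne o}\big(e^{-t}Z^\phi_v(t-\sigma_v)\big)^2 .
\]
The term of $v$ converges to $(e^{-\sigma_v}c_\phi V_v/\beta)^2$. It is at most $C(e^{-\sigma_v}z_v^*)^2$, where $z_v^*=\sup_tz_v(t)$ is independent of $\sigma_v$. By~\eqref{eq:Ubound} and~\eqref{eq:sum},
\[
\E\sum_v\min(1,e^{-\sigma_v}z_v^*)^2=\int e^s\,\E\min(1,e^{-s}z_o^*)^2\,U(ds)\le C\,\E z_o^*<\infty .
\]
So $\sum_v(e^{-\sigma_v}z_v^*)^2<\infty$ almost surely, and dominated convergence completes the proof.
\end{proof}

We now turn to the difference~\eqref{eq:cross}. Under (A3) it need not have a second moment, so we truncate, as is customary in proofs of Kesten--Stigum type (compare Asmussen~\cite{Asmussen}). Fix $K\ge2$, and call $v$ \emph{heavy} if
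\[
Y_v+\sigma_vX_v>Ke^{\sigma_v}.
\]
The \emph{pruned tree} $\tilde\T_t$ arises from $\T_t$ by deleting all proper descendants of heavy individuals. Pruning depends on absolute time, so we write $\E_s$ for the expectation when the root is born at time $s\ge0$. Put
\[
m_t(s)=e^{s-t}\,\E_s|\tilde\T_t|,\qquad q_t(s)=e^{s-t}\,\E_sP(\tilde\T_t).
\]
Both functions vanish for $s>t$. For $s\le t$, let $a_t(s)=q_t(s)/m_t(s)$.

\begin{lemma}\label{lem:means}
For all sufficiently large $K$, we have
\[
c\le m_t(s)\le C\qquad\text{and}\qquad|a_t(s)-a_t(0)|\le C(1+s)\qquad(0\le s\le t).
\]
For each fixed $s$, both $m_t(s)$ and $a_t(s)-a_t(0)$ converge as $t\to\infty$.
\end{lemma}

\begin{proof}
In this proof, the constants do not depend on $K$. The part of $\nu$ that is removed at time $s$ is
\[
\kappa_s=\E\Big(\sum_ie^{-\xi_i}\delta_{\xi_i};\ Y+sX>Ke^s\Big).
\]
Let $\cP f(s)$, $\cK f(s)$ and $\cU f(s)$ be the integrals of $f(s+\cdot)$ with respect to $\nu$, $\kappa_s$ and $U$.

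\emph{The removed mass is small.} If $Y+sX>Ke^s$, then $(1+s)Y>Ke^s$, which implies $Y>K$ and $s<2\log Y$. Since $X\log Y\le X\log^+X+Y$, assumption (A3) shows that
\[
\epsilon_K:=\E(Y+2X\log Y;\,Y>K)\to0\qquad(K\to\infty).
\]
For all $s\ge0$, we have
\begin{equation}\label{eq:small}
\int(1+s+y)\,\kappa_s(dy)\le\epsilon_K,\qquad
\cU\cK1(s)\le\E\big(X\,U([0,2\log Y]);\,Y>K\big)\le C\epsilon_K .
\end{equation}

\emph{The mean size.} Decomposing at the root gives
\[
m_t=g(t-\cdot)+n_t,\qquad q_t=n_t+(\cP-\cK)q_t,\qquad\text{where } n_t=(\cP-\cK)m_t .
\]
These functions are bounded and vanish beyond $t$, so iteration yields
\begin{equation}\label{eq:mq}
m_t=m(t-\cdot)-\cU\cK m_t,\qquad q_t=\cU(n_t-\cK q_t).
\end{equation}
The function $m$ is bounded, satisfies $m(t)\ge e^{-t}$, and tends to $1/\beta$. It is therefore bounded away from $0$ on $[0,\infty)$. By~\eqref{eq:small}, we get $c\le m_t(s)\le C$ for $s\le t$ once $K$ is large. Also $q_t(s)\le CU([0,t-s])$, and hence $0\le a_t(s)\le C(1+t-s)$.

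For large $K$, the operator $\cU\cK$ has norm less than $1$ on bounded functions. Thus $m_t=\sum_i(-\cU\cK)^im(t-\cdot)$, and dominated convergence shows that $m_t(s)$ converges for every $s$. So does $n_t(s)$.

\emph{The mean depth.} Let $0\le u\le1$ and $0\le s\le t-u$, and consider $f=q_t-a_t(s)m_t$. Then $f(x)=m_t(x)(a_t(x)-a_t(s))$ for $x\le t$, so $f(s)=0$. By~\eqref{eq:mq},
\[
f=-a_t(s)\,m(t-\cdot)+\cU(n_t-\cK f).
\]
Subtracting the values at $s+u$ and $s$ gives
\begin{equation}\label{eq:incr}
m_t(s+u)\big(a_t(s+u)-a_t(s)\big)=a_t(s)\,\Gamma\big((t-s-u,t-s]\big)+\int(n_t-\cK f)(s+x)\,\Gamma_u(dx),
\end{equation}
where $\Gamma_u=U*\delta_u-U$. By Lemma~\ref{lem:renewal}, $\|\Gamma_u\|\le3\|\Gamma\|$. By the same lemma, the first term on the right is uniformly bounded and tends to $0$ as $t\to\infty$.

Let $\omega_t$ be the supremum of $|a_t(s+u)-a_t(s)|$ over all such $s$ and $u$. It is finite. For $x\ge s$ we have $|f(x)|\le C\omega_t(1+x)$, and hence $|\cK f(x)|\le C\epsilon_K\omega_t$ by~\eqref{eq:small}. So~\eqref{eq:incr} gives $\omega_t\le C+C\epsilon_K\omega_t$. For large $K$, this means $\omega_t\le C$, which proves the bound on $a_t(s)-a_t(0)$.

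For the convergence, write $\osc$ for $\limsup-\liminf$ as $t\to\infty$, and let
\[
\Omega=\sup_{s\ge0,\ 0\le u\le1}\osc\big(a_t(s+u)-a_t(s)\big)<\infty .
\]
Since $m_t(x)$ converges, $\osc f(x)\le C\Omega(1+x)$ for $x\ge s$. All terms on the right of~\eqref{eq:incr} converge, except possibly the one containing $\cK f$. Its integrand is dominated by $C(1+s+x+y)$, which is integrable with respect to $|\Gamma_u|(dx)\kappa_{s+x}(dy)$ by~\eqref{eq:small}. By Fatou's lemma, the oscillation of this term is at most $C\epsilon_K\Omega$. Hence $\Omega\le C\epsilon_K\Omega$, and $\Omega=0$ for large $K$.
\end{proof}

We can now prove the central estimate. Up to a convergent deterministic factor, the variable below is $e^{-2t}$ times the difference~\eqref{eq:cross} for the pruned tree.

\begin{lemma}\label{lem:L2}
For all sufficiently large $K$,
\[
\Delta_t=e^{-t}\big(P(\tilde\T_t)-a_t(0)\,|\tilde\T_t|\big)
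\]
converges in $L^2$ as $t\to\infty$. Moreover, the probability that some individual is heavy tends to $0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $f_t=q_t-a_t(0)m_t$. By Lemma~\ref{lem:means}, $f_t$ converges pointwise and $|f_t(s)|\le C(1+s)$. In particular, the bound does not grow with $t$. We have $\E\Delta_t=0$ and, with sums over the individuals that survive the pruning,
\[
\E(\Delta_t\mid\F_{k+1})=e^{-t}\sum_{|v|\le k,\ \sigma_v\le t}\big(|v|-a_t(0)\big)+\sum_{|v|=k}J_v(t),
\]
where
\[
J_v(t)=\one\{v\text{ is not heavy}\}\sum_{v'\text{ child of }v}e^{-\sigma_{v'}}\big(f_t(\sigma_{v'})+(|v|+1)m_t(\sigma_{v'})\big).
\]
The first sum is $\F_k$-measurable, and the $J_v$ with $|v|=k$ are independent given $\F_k$. The martingale $\E(\Delta_t\mid\F_k)$ converges to $\Delta_t$. Orthogonality of its increments therefore gives
\begin{equation}\label{eq:cauchy}
\E(\Delta_t-\Delta_{t'})^2\le\E\sum_v\big(J_v(t)-J_v(t')\big)^2 .
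\end{equation}
Each $J_v(t)$ converges as $t\to\infty$, since $Y_v<\infty$. By the definition of heavy individuals,
\[
\sup_t|J_v(t)|\le CK\Big(1+\frac{|v|+1}{1+\sigma_v}\Big)\min\big(1,e^{-\sigma_v}(Y_v+\sigma_vX_v)\big).
\]
Put $\Psi(s)=e^s\,\E\min(1,e^{-s}(Y+sX))^2$. By~\eqref{eq:sum} and (A3),
\[
\sum_j\sup_{j\le s<j+1}\Psi(s)\le C\,\E(Y+X\log^+X)<\infty .
\]
Together with~\eqref{eq:Ubound}, this shows that
\[
\E\sum_v\sup_tJ_v(t)^2\le CK^2\sum_k\int\Big(1+\frac{k+1}{1+s}\Big)^2\Psi(s)\,\nu^{*k}(ds)<\infty .
\]
By dominated convergence, the right side of~\eqref{eq:cauchy} is bounded and tends to $0$ as $t,t'\to\infty$. Since $\Delta_0=0$, the first assertion follows.

The expected number of heavy individuals is $\int e^s\,\P(Y+sX>Ke^s)\,U(ds)$. The integrand is at most $\Psi(s)$ and tends to $0$ as $K\to\infty$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
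Let $E_K$ be the event that no individual is heavy, and write $a^K(t)=a_t(0)$. The events $E_K$ increase, and their probabilities tend to $1$. On $E_K$ we have $\Delta_t=z(t)(A(t)-a^K(t))$. So $A(t)-a^K(t)$ converges in probability on $E_K$ for all large $K$.

Fix such a $K_0$ with $\P(E_{K_0})>0$, and put $a=a^{K_0}$. For $K\ge K_0$, the deterministic function $a^K-a$ converges in probability on $E_{K_0}$, so it converges. It follows that $A(t)-a(t)$ converges in probability on every $E_K$, and hence on the whole space. Call the limit $A_\infty$.

For every $u$, we have $|\T_{\log n+u}|/n\to e^uV/\beta$. Therefore
\begin{equation}\label{eq:tau}
\tau_n-\log n\to-\log(V/\beta)\qquad\text{almost surely.}
\end{equation}
Apply Lemma~\ref{lem:local} with $t=\log n$, once with $u=0$ and once with $u=\tau_n-\log n$. This gives
\[
A(\tau_n)-a(\log n)\xrightarrow{P}\Lambda:=A_\infty-\beta^{-1}\log(V/\beta),
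\]
which is the first limit in~\eqref{eq:main} with $b_n=a(\log n)$. The same lemma and $r(t)=o_p(t)$ give $A(t)/t\xrightarrow{P}1/\beta$, so $b_n\sim\beta^{-1}\log n$. The second limit follows from Lemma~\ref{lem:Q} and the identity
\begin{equation}\label{eq:pairs}
\frac{W(T_n)}{\binom{|T_n|}2}=d(\tau_n)+\frac{d(\tau_n)}{|T_n|-1},
\end{equation}
whose last term tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centre}]
Keep $K=K_0$. We must show that $a(t)-t/\beta$ converges if~\eqref{eq:criterion} holds, and tends to $+\infty$ otherwise.

Let $\tilde U\le U$ be the mean of $\sum_ve^{-\sigma_v}\delta_{\sigma_v}$ over the pruned tree. Then $\tilde U=\delta_0+\tilde U*\nu-\pi$, where $\pi=\int\delta_s*\kappa_s\,\tilde U(ds)$ is finite by~\eqref{eq:small}. Hence
\[
\tilde U=\tilde\Gamma*(\delta_0+\Leb)\qquad\text{with the finite measure }\tilde\Gamma=\Gamma*(\delta_0-\pi).
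\]
The total mass of $\tilde\Gamma$ is positive, because $\tilde\Gamma([0,t])=m_t(0)\ge c$. Consider
\[
\bar r(t):=e^{-t}\,\E\sum_{v\in\tilde\T_t}\Big(|v|-\frac{\sigma_v}\beta\Big)=m_t(0)\Big(a(t)-\frac t\beta\Big)+\frac1\beta(xg)*\tilde U(t).
\]
The last term converges, so it suffices to study $\bar r$. The quantity $|v|-\sigma_v/\beta$ is the sum of $1-y/\beta$ over the edges from the root to $v$, where $y$ is the age of the parent at the birth. Summing edge by edge gives
\[
\bar r(t)=\int\tilde U(ds)\int(1-y/\beta)\,m_t(s+y)\,(\nu-\kappa_s)(dy).
\]
Since $\nu$ has mean $\beta$, this can be written as
\begin{equation}\label{eq:two}
\bar r(t)=\int\Big(\frac y\beta-1\Big)I_t(y)\,\nu(dy)+\int\tilde U(ds)\int\Big(\frac y\beta-1\Big)m_t(s+y)\,\kappa_s(dy),
\end{equation}
where
\[
I_t(y)=\int\big(m_t(s)-m_t(s+y)\big)\,\tilde U(ds)=\int\Big(m_t(x)-m_t(x+y)+\int_x^{x+y}m_t\Big)\,\tilde\Gamma(dx).
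\]

By Lemma~\ref{lem:means}, $I_t(y)$ converges for every $y$, and $|I_t(y)|\le C(1+y)$. Moreover,
\[
\int_0^ym_t\ge c\min(y,t)\qquad\text{and}\qquad\Big|\int_x^{x+y}m_t-\int_0^ym_t\Big|\le C\min(x,y,t).
\]
Since $\int\min(x,h)\,|\tilde\Gamma|(dx)=o(h)$ as $h\to\infty$, it follows that $I_t(y)\ge c\min(y,t)-C$. So the first term of~\eqref{eq:two} converges if $\int y^2\,\nu(dy)<\infty$, and tends to $+\infty$ otherwise.

In the second term, the part coming from $-1$ converges because $\pi$ is finite. By Lemma~\ref{lem:means}, the part coming from $y/\beta$ converges if
\[
\int\E(Y-X;\ Y+sX>Ke^s)\,\tilde U(ds)
\]
is finite, and tends to $+\infty$ otherwise. The inequality $Y+sX>Ke^s$ holds for $s<\log(Y/K)$ and fails for $s\ge2\log Y$. Also, $\tilde U([0,x))/x$ has a positive finite limit. So the integral is finite exactly when $\E((Y-X)\log^+Y)<\infty$. As $\E(X\log^+Y)<\infty$, this is the second condition in~\eqref{eq:criterion}.
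\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
The existence of $D$ is part of Lemma~\ref{lem:zr}. By Lemmas~\ref{lem:zr} and~\ref{lem:local}, almost surely
\[
A(t)-\frac t\beta\to\frac DV+\frac{\varsigma^2}{\beta^2}-\frac1\beta .
\]
Put $t=\tau_n$ and use~\eqref{eq:tau} to obtain~\eqref{eq:Lambda}. Lemma~\ref{lem:Q} and~\eqref{eq:pairs} give the statement for the Wiener index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Apply Lemma~\ref{lem:local} to $\phi$ and to $\one_{[0,\infty)}$, with $t=\log n$ and $u=\tau_n-\log n$, and subtract. In view of~\eqref{eq:tau}, this proves the first limit. The second follows from Lemma~\ref{lem:Q} and~\eqref{eq:pairs}, because $S$ does not depend on $\phi$.
\end{proof}

\begin{example}
In Theorems~\ref{thm:centre} and~\ref{thm:as}, ``spread out'' cannot be weakened to ``non-lattice''. Let every individual have two children, at ages $x_1=\log\frac32$ and $x_2=\log3$. The ratio $x_1/x_2$ is irrational, and (A1), (A3) and (B) hold. The key renewal theorem gives $|\T_t|\sim e^t/\beta$.

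Suppose that $P(T_n)/|T_n|-\beta^{-1}\log n$ converges. Then so does $A(t)-t/\beta$, and the jumps of $A$ tend to $0$. Take $i=\lceil2k/3+\sqrt k\rceil$ and $t=ix_1+(k-i)x_2$. Exactly $\binom ki\asymp e^t/\sqrt k$ individuals are born at time $t$. All of them have depth $k$, and $k-t/\beta\asymp\sqrt k$. The jump of $A$ at $t$ is therefore $\binom ki(k-A(t-))/|\T_t|\asymp1$, a contradiction.
\end{example}

\section{Preferential attachment trees}\label{sec:pa}

In case (i) of Corollary~\ref{cor:pa}, the terms of $\Phi(\lambda)$ decay faster than any power of $k$ for every $\lambda>0$, and $\Phi(0+)=\infty$. So in both cases there is a $\lambda_0>0$ with $1<\Phi(\lambda_0)<\infty$. On $[\lambda_0,\infty)$, the function $\Phi$ decreases continuously to $0$. Thus $\alpha$ is well defined, and $\alpha>\lambda_0$.

We use the standard embedding in continuous time, see~\cite{RTV}. Put $\xi_0=0$, and let the gaps $\xi_{k+1}-\xi_k$ be independent exponential variables with rates $w_k/\alpha$. By the memoryless property, $(T_n)$ is then the sequence of preferential attachment trees.

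\begin{lemma}\label{lem:pa}
This process satisfies \textup{(A1)--(A3)} and \textup{(B)}, with $\beta=-\alpha\Phi'(\alpha)$.
\end{lemma}

\begin{proof}
We have $\E\sum_ie^{-\lambda\xi_i}=\Phi(\alpha\lambda)$. This gives (A1) and the value of $\beta$. It also shows that $\nu$ has an exponential moment. Clearly $\nu$ has a density.

It remains to bound a moment of $X$. Let $w_k'=\max(w_k,1)$ in case (i) and $w_k'=w_k$ in case (ii), and put $x_0=1/\inf_kw'_k$. For $p>1$ close to $1$, the inequality $(1+p\alpha x)^{1/p}\ge1+\lambda_0x$ holds at $x=x_0$. By concavity, it then holds on $[0,x_0]$. Minkowski's inequality gives
\[
(\E X^p)^{1/p}\le\sum_{k\ge1}\prod_{i<k}\Big(1+\frac{p\alpha}{w_i'}\Big)^{-1/p}\le\sum_{k\ge1}\prod_{i<k}\frac{w_i'}{w_i'+\lambda_0}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pa}]
The limits for $P(T_n)$ and $W(T_n)$ follow from Lemma~\ref{lem:pa} and Theorem~\ref{thm:as}. For the leaves, $g_\phi(x)=e^{-(1+w_0/\alpha)x}$, so $1-\theta_\phi=w_0/(\alpha+w_0)$. Theorem~\ref{thm:weights} and the analogue of~\eqref{eq:pairs} for leaves give the last two limits.

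To obtain the densities, let $G=\xi_2-\xi_1$ be the second gap of the root, and condition on all other gaps of all individuals. By~\eqref{eq:rec} and the definition of $S$,
\[
V=v_1+e^{-G}v_2,\qquad D=d_1+e^{-G}(d_2-Gv_2/\beta),\qquad V^2S=s_1+e^{-2G}s_2,
\]
where the coefficients are now fixed and $v_1,v_2>0$. The variable $y=e^{-G}v_2/V\in(0,1)$ has a conditional density. Substituting $\log V=\log v_1-\log(1-y)$ and $-G=\log y+\log V-\log v_2$ into~\eqref{eq:Lambda}, we find that
\[
\Lambda=\beta^{-1}\big(y\log y+(1-y)\log(1-y)\big)+\text{an affine function of }y,
\]
while $S$ is a quadratic polynomial in $y$. So $\Lambda$ and $\Lambda-S$ are non-constant real-analytic functions of $y$. They have conditional densities, and hence densities.
\end{proof}

\begin{example}
For linear weights $w_k=1+\chi k$ with $\chi\ge0$, we have $\Phi(\lambda)=1/(\lambda-\chi)$ and $\alpha=\beta=1+\chi$. The excess depth of the leaves is $1/((1+\chi)(2+\chi))$, the constant found in~\cite{LW}.

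For a non-linear example, let $w_0=w$ and $w_k=1$ for $k\ge1$. Then $\Phi(\lambda)=\frac{w(1+\lambda)}{\lambda(w+\lambda)}$, so $\alpha=\sqrt w$ and $\beta=2/(1+\sqrt w)$. Almost surely,
\[
P(T_n)=\frac{1+\sqrt w}2\,n\log n+\Lambda n+o(n),
\]
and the average depth of the leaves exceeds that of all vertices by $\sqrt w/2+o(1)$.
\end{example}

\section{Further extensions}\label{sec:ext}

One may also stop the process when $Z^\psi$ first reaches $n$, for a characteristic $\psi$. This is how $m$-ary search trees with $n$ keys arise~\cite{HJ}. By Lemma~\ref{lem:local}, relation~\eqref{eq:tau} then holds with $c_\psi V$ in place of $V$. All four theorems remain true, with $\Lambda$ shifted by $-\beta^{-1}\log c_\psi$.

We have not decided whether the convergence in Theorem~\ref{thm:main} is almost sure without (B), and we make no claim about convergence of moments at the times $\tau_n$. It would also be interesting to treat processes without a Malthusian parameter, such as fitness models in their condensation phase, where the renewal argument of Section~\ref{sec:prelim} is not available.

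\end{document}
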